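# Critical Breakdown of Universality in Multi Trace Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the smoothed density correlator of a multi trace matrix model without assuming that its large $N$ saddle point is nondegenerate. The potential is analytic and has a unique regular equilibrium density, on any number of cuts. Either all linear statistics have bounded variance, or some variance grows at least like $N$ in the unitary class and at least like $N^{2/3}$ for every other Dyson index. Both exponents are sharp. Every unbounded variance has order $N^\theta(\log N)^m$ with $\theta$ rational. For products of two traces, the number of zero modes is at most the number of cuts, and for one cut we find the leading correlator and the limit law in every degenerate case.

## 1. Introduction

Smoothed eigenvalue correlations of large random matrices depend very little on the ensemble. Consider the weight $e^{-\lambda N\operatorname{tr}V(M)}$, where $\lambda=1/2,1,2$ for orthogonal, unitary and symplectic symmetry, and suppose that the spectrum fills one interval. Then

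$$\operatorname{Cov}(\operatorname{tr}f,\operatorname{tr}g)\to\frac{G(f,g)}{\lambda},\qquad G(f,g)=\frac14\sum_{j\ge1}jf_jg_j,\tag{1}$$

where $f_j,g_j$ are the Chebyshev coefficients on that interval. This was found by Ambjørn, Jurkiewicz and Makeenko [2] and by Brézin and Zee [3], and proved by Johansson [4]. Several cuts were treated by Shcherbina [5] and by Borot and Guionnet [6]. The right side of (1) is of order one and proportional to $1/\lambda$. These two properties are the matrix model counterpart of universal conductance fluctuations [7].

Iso and Kavalov [1] added products of two traces:

$$\exp\Big(-\lambda N\operatorname{tr}V-\frac\lambda2\sum_{\alpha,\beta}\omega_{\alpha\beta}\operatorname{tr}W_\alpha\operatorname{tr}W_\beta\Big).\tag{2}$$

We have rescaled their couplings by $\lambda$, so that the mean density is the same in all symmetry classes. Their result is that (1) becomes

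$$\frac{G(\Omega^{-1}f,g)}{\lambda},\qquad \Omega f=f+\sum_{\alpha,\beta}W_\alpha\,\omega_{\alpha\beta}\,G(W_\beta,f),\tag{3}$$

provided that $\det\Omega\ne0$. The correlator is no longer universal, but it is still of order one.

The most general rigorous result that we know is due to Borot, Guionnet and Kozlowski [8]. They expand the correlators to all orders for analytic $r$-body interactions and any number of cuts. They assume local strict convexity of the energy, which forces $\Omega$ to be invertible. The work on local statistics in [9, 10] also rests on convexity. Critical points of double trace models have been studied at a formal level as models of random surfaces [11, 12]. For mean field systems without Coulomb repulsion, degenerate minima were analysed by Ellis and Newman [13] and by Bolthausen [14].

Here we remove the convexity assumption and allow $\Omega$ to have a kernel of any dimension. Invertibility of $\Omega$ turns out to be necessary and sufficient for bounded fluctuations. When it fails, the variance cannot grow slowly: the smallest possible rate is $N$ for $\lambda=1$ and $N^{2/3}$ for $\lambda\neq1$. The two rates differ because the free energy contains an entropy term of order $(1-\lambda)N$, which acts on a zero mode like an external field.

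Section 2 collects what we need about single trace models. Section 3 reduces the multi trace model to a finite dimensional integral and proves our results, Theorems 3, 4 and 5. Section 4 discusses the dependence on the symmetry class. Appendices A and B prove auxiliary formulas, and Appendix C gives examples which attain the bounds.

## 2. Single Trace Matrix Model

Fix any $\lambda>0$ and a compact interval $A$ in which the eigenvalues $x_i$ lie. Let $D$ be an open ellipse with foci at the ends of $A$; it may be arbitrarily thin. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $D$ that are real on $A$. We write $\mu(f)=\int f\,d\mu$ and

$$L_N=\frac1N\sum_i\delta_{x_i},\qquad \Delta=\prod_{i<j}|x_i-x_j|,\qquad I(\mu)=-\iint\log|x-y|\,d\mu\,d\mu .$$

Positive constants $c,C$ do not depend on $N$. We write $a\asymp b$ if $c\le a/b\le C$, and $a\sim b$ if $a/b\to1$.

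For $v\in\mathcal B$ put

$$Z_N[v]=\int_{A^N}\Delta^{2\lambda}e^{-\lambda N\operatorname{tr}v}\,dx,\qquad F[v]=\min_\mu\{\mu(v)+I(\mu)\}.$$

The minimizing probability measure $\mu_v$ is characterized by the condition that

$$\zeta_v(x)=v(x)-2\int\log|x-y|\,d\mu_v(y)-\text{const}$$

vanishes on its support and is nonnegative on $A$. We call $v$ *regular with $q$ cuts* if:

- the support consists of $q$ intervals in the interior of $A$;
- the density $\rho_v$ is a positive analytic function times $\prod_e|x-e|^{1/2}$, where $e$ runs over the end points;
- $\zeta_v>0$ off the support.

Fix a regular $v_0$. By Appendix A, nearby potentials are regular. Moreover $\mu_v$, $F[v]$ and the entropy $S[v]=-\int\rho_v\log\rho_v$ are analytic in $v$. Define the linear response at $v_0$ by

$$\nu_f=-\partial_s\mu_{v_0+sf}\big|_{s=0},\qquad G(f,g)=\nu_f(g)=-F''[v_0](f,g).$$

Differentiating $\zeta_v=0$ gives $f=-2\int\log|x-y|\,d\nu_f(y)+\text{const}$ on the support. Hence $G(f,f)=2I(\nu_f)$, which is positive unless $\nu_f=0$. For one cut, $G$ is given by (1).

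We use the following result of Borot and Guionnet ([6], Theorem 1.4, with the formulas and the uniformity statement that follow it). Let $Z_{\mathbf n}[v]$ be the partition function with $n_i$ eigenvalues confined to a small interval around the $i$th cut. For $\epsilon=\mathbf n/N$ near its equilibrium value,

$$\log\frac{N!\,Z_{\mathbf n}[v]}{\prod_i n_i!}=c_N-\lambda N^2F[v,\epsilon]+(1-\lambda)NS[v,\epsilon]+F_0[v,\epsilon]+O(1/N).\tag{4}$$

Here $F[v,\epsilon]$ and $S[v,\epsilon]$ are the energy and entropy of the minimizer with filling fractions $\epsilon$, and $c_N$ depends only on $N,\lambda,q$. The expansion is uniform on compact sets of regular potentials and filling fractions. The coefficients are smooth in $\epsilon$, and $F[v,\cdot]$ has a nondegenerate minimum at the equilibrium filling.

Let $e_j$ be the Chebyshev polynomials of $A$, scaled to have norm one in $\mathcal B$. For signed measures of mass zero put $\|\nu\|^2=\sum_{j\ge1}j^{-2}\nu(e_j)^2$. Write $Y=N(L_N-\mu_v)$.

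**Lemma 1.** *Uniformly for $v$ in a ball around $v_0$,*

$$\log Z_N[v]=c_N-\lambda N^2F[v]+(1-\lambda)NS[v]+B_N[v],\qquad |B_N[v]|\le C.\tag{5}$$

*There is $\eta_0>0$ such that*

$$\mathbb E_v\,e^{\eta_0\|Y\|^2}\le C,\qquad \mathbb E_v\,Y(f)^4\le C\|f\|_{\mathcal B}^4.\tag{6}$$

*If $q=1$ and $v_N\to v_0$, then $B_N[v_N]$ converges, and so does the joint law of finitely many $Y(f)$ under $\mathbb P_{v_N}$. The limits do not depend on the sequence.*

*Proof.* A closed ball of $\mathcal B$ is compact for uniform convergence on a smaller neighbourhood of $A$, so (4) holds uniformly on it. Configurations with an eigenvalue away from the cuts, or with $\epsilon$ away from equilibrium, have exponentially small probability ([6], Theorem 1.1 and Lemma 3.1). Those estimates allow convergent sequences of potentials, so they too are uniform.

Now sum (4) over $\mathbf n$. Let $\mathbf n_v$ be $N$ times the equilibrium filling. Relative to the value at $\mathbf n_v$, the exponent lies between $-C|\mathbf n-\mathbf n_v|^2-C$ and $-c|\mathbf n-\mathbf n_v|^2+C$. This gives (5). For $q=1$ there is no sum, and the continuous functions $B_N$ converge uniformly.

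Next,

$$\log\mathbb E_ve^{Y(f)}=\log Z_N[v-f/(\lambda N)]-\log Z_N[v]-N\mu_v(f).$$

Take $v$ in a smaller ball. For $\|f\|_{\mathcal B}\le cN$, Taylor expansion of (5) bounds this by $C(1+\|f\|_{\mathcal B}^2)$. For larger $f$ the same bound follows from $|Y(f)|\le2N\|f\|_{\mathcal B}$. Thus $\mathbb E_ve^{cY(f)^2}\le C$ for $\|f\|_{\mathcal B}\le1$. Jensen's inequality with weights proportional to $j^{-2}$ then gives (6).

If $q=1$ and $v_N\to v_0$, the same expression tends to $G(f,f)/(2\lambda)-(1/\lambda-1)S'[v_0]f$. This proves convergence in law. ∎

## 3. Multi Trace Matrix Model

We consider the probability measure on $A^N$ proportional to

$$\Delta^{2\lambda}e^{-\lambda N^2\mathcal W(L_N)}\,dx,\qquad \mathcal W(\mu)=\int w(x_1,\dots,x_r)\,d\mu^{\otimes r}.$$

The kernel $w$ is real, symmetric and holomorphic near $\overline D^{\,r}$. This is the class of interactions of [8], on a compact interval. It contains every polynomial in finitely many analytic traces, and (2) has $r=2$.

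The first variation $\mathcal W'(\mu)$ and the second variation $\mathcal W''(\mu)[\nu]$ are functions in $\mathcal B$. We write $\mathcal W''(\mu)[\nu,\nu']=\nu'(\mathcal W''(\mu)[\nu])$, and omit $\mu$ when it is the measure $\mu_0$ of the following assumption, which is in force throughout.

**Assumption.** *The energy $\mathcal E=\mathcal W+I$ has a unique minimizer $\mu_0$, and $v_0=\mathcal W'(\mu_0)$ is regular with $q$ cuts.*

Since $I$ is convex, the first order condition for a minimum gives $\mu_0=\mu_{v_0}$. Define

$$\Omega f=f+\mathcal W''[\nu_f].$$

The second term is holomorphic on a larger ellipse, so $\Omega-1$ is compact. Since $\Omega1=1$, additive constants play no role, and for (2) this is the operator in (3). We call the elements of $\ker\Omega$ *zero modes*.

### Reduction to finitely many variables

Given a small $\eta>0$, there is a finite family $\phi=(\phi_1,\dots,\phi_K)$ of polynomials such that

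$$|\mathcal W''(\mu)[\nu,\nu]|\le|\nu(\phi)|^2+\eta\|\nu\|^2\tag{7}$$

for all probability measures $\mu$ and all $\nu$ of mass zero. Indeed, the Chebyshev expansion of $w$ bounds the left side by $C\sum_j\vartheta^j\nu(e_j)^2$ with $\vartheta<1$, and $C\vartheta^j\le\eta j^{-2}$ for large $j$. If the interaction is a polynomial in finitely many traces $\operatorname{tr}W_\alpha$, we take instead for $\phi$ a large multiple of $(W_\alpha)$. In either case we subtract constants so that $\mu_0(\phi)=0$.

Let $g$ be an independent standard Gaussian vector in $\mathbb R^K$, and put

$$t=L_N(\phi)+\frac{g}{\sqrt\lambda\,N}.\tag{8}$$

This smoothing is the device of Ellis and Newman [13]. It is related to the auxiliary variable of Brézin and Zee, reviewed in section 4 of [1], and to the linearization in [9]. The joint weight of the eigenvalues and $t$ is $\Delta^{2\lambda}e^{-\lambda N^2\mathcal W_t(L_N)}$, where

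$$\mathcal W_t(\mu)=\mathcal W(\mu)+\tfrac12|\mu(\phi)-t|^2 .$$

The saddle point equation at fixed $t$ is

$$v=\mathcal W'(\mu_v)+(\mu_v(\phi)-t)\cdot\phi .\tag{9}$$

Its linearization at $(v_0,0)$ is $\widetilde\Omega f=\Omega f+\nu_f(\phi)\cdot\phi$. The Cauchy–Schwarz inequality for $G$ gives $\|\nu_f\|^2\le CG(f,f)$, so by (7)

$$\nu_f(\widetilde\Omega f)\ge G(f,f)-\eta\|\nu_f\|^2\ge\tfrac12G(f,f)$$

for small $\eta$. If $\widetilde\Omega f=0$, it follows that $\nu_f=0$ and then $f=0$. By the Fredholm alternative $\widetilde\Omega$ is invertible, whether or not $\Omega$ is.

Hence (9) has a locally unique analytic solution $v_t$ for $|t|\le\delta$. Put $\mu_t=\mu_{v_t}$, $S(t)=S[v_t]$ and

$$\Phi(t)=\mathcal E(\mu_t)-\mathcal E(\mu_0)+\tfrac12|\mu_t(\phi)-t|^2.\tag{10}$$

**Proposition 2.**

*(a) $\Phi(t)>0$ for $t\ne0$. The map $u\mapsto\partial_uv_t|_{t=0}$ is an isomorphism from $\ker\Phi''(0)$ onto $\ker\Omega$.*

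*(b) The probability that $t$ leaves a fixed neighbourhood of $0$ is at most $e^{-cN^2}$. For $|t|\le\delta$ its density is proportional to*

$$b_N(t)\exp\big(-\lambda N^2\Phi(t)+(1-\lambda)NS(t)\big),\qquad c\le b_N(t)\le C.\tag{11}$$

*If $q=1$, there is $b>0$ such that $b_N(t_N)\to b$ whenever $t_N\to0$.*

*(c) For $|t|\le\delta$ and $f\in\mathcal B$, we have $\mathbb E\big[(\operatorname{tr}f-N\mu_t(f))^2\mid t\big]\le C\|f\|_{\mathcal B}^2$.*

*Proof.* (a) If $\Phi(t)=0$, uniqueness gives $\mu_t=\mu_0$ and then $t=0$. By (9), $\mu_t$ is stationary for $\mathcal W_t+I$, so $\nabla\Phi=t-\mu_t(\phi)$. For $f=\partial_uv_t|_0$, differentiation gives

$$\widetilde\Omega f=-u\cdot\phi,\qquad \Phi''(0)u=u+\nu_f(\phi),\qquad \Omega f=-(\Phi''(0)u)\cdot\phi .$$

So $u\in\ker\Phi''(0)$ gives a zero mode $f$, and $u=-\nu_f(\phi)$. Conversely, if $\Omega f=0$, then $u=-\nu_f(\phi)$ satisfies the first equation, and hence $\Phi''(0)u=0$.

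(b), (c) The first assertion follows from (8) and the large deviation principle for $L_N$, which has speed $N^2$ and rate proportional to $\mathcal E-\mathcal E(\mu_0)$ ([8], section 2).

For the rest, expand $\mathcal W_t$ around $\mu_t$, where its first variation is $v_t$. With $Y=N(L_N-\mu_t)$,

$$N^2\mathcal W_t(L_N)=N^2\big(\mathcal W_t(\mu_t)-\mu_t(v_t)\big)+N\operatorname{tr}v_t+X,$$

$$X=\int_0^1(1-s)\Big(\mathcal W''(\mu_t+sY/N)[Y,Y]+|Y(\phi)|^2\Big)ds .$$

Integrating out the eigenvalues and using (5) gives (11), with

$$b_N(t)=e^{B_N[v_t]}\,\mathbb E_{v_t}e^{-\lambda X}.$$

By (7),

$$-\tfrac\eta2\|Y\|^2\le X\le|Y(\phi)|^2+\tfrac\eta2\|Y\|^2 .$$

Choose $\lambda\eta\le\eta_0$. Then (6) gives $\mathbb E_{v_t}e^{-2\lambda X}\le C$, and Jensen's inequality gives $\mathbb E_{v_t}e^{-\lambda X}\ge c$. This proves the bounds on $b_N$. The conditional law given $t$ therefore has a density bounded in $L^2(\mathbb P_{v_t})$. Now (c) follows from (6) and the Cauchy–Schwarz inequality.

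Finally let $q=1$ and $t_N\to0$. Then $X-\frac12(\mathcal W''[Y,Y]+|Y(\phi)|^2)\to0$ in probability. Up to an arbitrarily small multiple of $\|Y\|^2$, this quadratic form involves only finitely many linear statistics. By Lemma 1, $X$ converges in law to a limit independent of $(t_N)$. The $L^2$ bound gives convergence of $\mathbb E_{v_{t_N}}e^{-\lambda X}$. ∎

From now on we condition on $t$ lying in a small neighbourhood of $0$. This changes variances by exponentially small amounts. By (c),

$$\sqrt{\operatorname{Var}\operatorname{tr}f}=N\sqrt{\operatorname{Var}\mu_t(f)}+O(1).\tag{12}$$

We also use the identity

$$\operatorname{Var}h=\tfrac12\mathbb E\,(h(t)-h(t'))^2,$$

where $t'$ is an independent copy of $t$. It shows that dropping $b_N$ from (11) changes variances by a bounded factor. For $q=1$ the factor is $1+o(1)$, up to an additive error smaller than every power of $N$.

### The size of the correlator

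**Theorem 3.** *Let $\lambda>0$, $r$ and $q$ be arbitrary.*

*(i) If $\Omega$ is invertible, $\operatorname{Var}\operatorname{tr}f$ is bounded for every $f\in\mathcal B$.*

*(ii) In all cases, for each $f\in\mathcal B$, either $\operatorname{Var}\operatorname{tr}f$ is bounded or*

$$\operatorname{Var}\operatorname{tr}f\asymp N^\theta(\log N)^m,\qquad\theta\in\mathbb Q,\ m\in\mathbb Z.$$

*In the second case, if $q=1$, the ratio of the two sides converges.*

*(iii) If $\Omega$ is not invertible, there is $j$ such that for all large $N$*

$$\operatorname{Var}\operatorname{tr}\phi_j\ge\begin{cases}cN,&\lambda=1,\\ cN^{2/3},&\lambda\ne1.\end{cases}$$

*For (2), this holds with one of the $W_\alpha$ in place of $\phi_j$. Neither exponent can be increased, even for double trace models with one cut.*

*Proof.* Put $\varepsilon=1/N$, $\gamma=1/\lambda-1$ and $\Psi_\varepsilon=\Phi-\varepsilon\gamma S$. The exponential in (11) is then $e^{-\lambda N^2\Psi_\varepsilon}$.

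(i) Here $\Phi''(0)>0$, so

$$cN^2|t|^2-C\le N^2(\Psi_\varepsilon(t)-\Psi_\varepsilon(0))\le CN^2|t|^2+C.$$

Thus $\mathbb E|t|^2=O(N^{-2})$, and (12) applies.

(ii) The function $H(\varepsilon,t)=\lambda\varepsilon^{-2}(\Psi_\varepsilon(t)-\min\Psi_\varepsilon)$ is globally subanalytic on the closed ball. After dropping $b_N$, the variance of $\mu_t(f)$ is

$$\frac{\iint(\mu_t(f)-\mu_{t'}(f))^2\,e^{-H(\varepsilon,t)-H(\varepsilon,t')}\,dt\,dt'}{2\left(\int e^{-H(\varepsilon,t)}\,dt\right)^2}.$$

By Appendix B, each integral is either smaller than every power of $\varepsilon$, or asymptotic to $c\,\varepsilon^a|\log\varepsilon|^b$ with $a$ rational and $b$ an integer. The integral in the denominator is at least $c\varepsilon^{2K}$, because $H$ is bounded within distance $\varepsilon^2$ of its minimum. Now use (12).

(iii) Write $\operatorname{Var}t$ for the sum of the variances of the components. By (8),

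$$\sum_j\operatorname{Var}\operatorname{tr}\phi_j=N^2\operatorname{Var}t-K/\lambda .$$

By (ii), one term on the left is comparable to the whole sum for all large $N$, if that sum diverges. So it suffices to bound $\operatorname{Var}t$ from below.

*The case $\lambda=1$.* The splitting lemma gives analytic coordinates $(y,z)$, with $z\in\mathbb R^d$ and $d=\dim\ker\Omega\ge1$, in which $\Phi=|y|^2+\Phi_*(z)$ and $\Phi_*''(0)=0$. Since $\Phi_*\ge0$, its cubic terms vanish too, so $\Phi_*\le C|z|^4$. Therefore $\int e^{-N^2\Phi_*}dz\ge cN^{-d/2}$, and the density of $z$ is at most $CN^{d/2}$. This forces $\operatorname{Var}z\ge c/N$. The same bound holds for $t$, since $z$ is a Lipschitz function of $t$.

*The case $\lambda\ne1$.* We first show that, for $L$ large, the semianalytic set

$$\{(s,t):\ s>0,\ \nabla\Psi_{s^3}(t)=0,\ \Psi''_{s^3}(t)\ge Ls^2\}\tag{13}$$

does not accumulate at $(0,0)$. Suppose that it does. The curve selection lemma [15] gives an analytic arc in this set ending at $(0,0)$. Near its end we can parametrize it by $\varepsilon=s^3$.

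Differentiating $\nabla\Psi_\varepsilon(t(\varepsilon))=0$ gives $\Psi_\varepsilon''\,\dot t=\gamma\nabla S$. Hence $|\dot t|\le CL^{-1}\varepsilon^{-2/3}$, and

$$|t(\varepsilon)|\le3CL^{-1}\varepsilon^{1/3}.$$

Let $u$ be a unit vector in $\ker\Phi''(0)$, and let $t_\perp$ be the component of $t$ orthogonal to this kernel. The equation $\nabla\Psi_\varepsilon=0$ gives $t_\perp=O(|t|^2+\varepsilon)$. Since $\Phi\ge0$, the form $\Phi'''(0)$ vanishes when all three arguments lie in the kernel. Consequently

$$L\varepsilon^{2/3}\le u\cdot\Psi_\varepsilon''u=\Phi'''(0)[u,u,t_\perp]+O(|t|^2+\varepsilon)\le C'\big(L^{-2}\varepsilon^{2/3}+\varepsilon\big),$$

with $C'$ independent of $L$. This is impossible for large $L$ and small $\varepsilon$.

Now suppose that $N^{4/3}\operatorname{Var}t\to0$ along a subsequence. Write $t=\mathbb Et+N^{-2/3}y$, so that $y\to0$ in probability, and take as axes the eigenvectors of $\Psi_\varepsilon''(\mathbb Et)$. On the cube $[-1,1]^K$,

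$$N^2\Psi_\varepsilon=\text{const}+\sum_i\big(a_iy_i+\tfrac12\kappa_iy_i^2\big)+\text{a remainder bounded in }C^2.\tag{14}$$

The law of $y$ on the cube is thus comparable to a product measure. Each factor $e^{-\lambda(a_iy+\kappa_iy^2/2)}dy$ on $[-1,1]$ must concentrate at $0$.

This implies $\kappa_i\to+\infty$. Indeed, if $\kappa_i$ is bounded above and, say, $a_i\le0$, the shift $y\mapsto y+\frac12$ shows that $[\frac38,\frac58]$ carries at least a fixed fraction of the mass of $[-\frac18,\frac18]$. Once $\kappa_i\to\infty$, the factor concentrates at the point of $[-1,1]$ nearest to $-a_i/\kappa_i$. So $a_i/\kappa_i\to0$.

It follows that (14) attains its minimum in the interior of the cube, where the smallest eigenvalue of its Hessian tends to infinity. Since $\mathbb Et\to0$, these minima give points of (13) tending to $(0,0)$, for every $L$. This contradiction proves $\operatorname{Var}t\ge cN^{-4/3}$.

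Sharpness is proved in Appendix C. ∎

### Products of two traces

For $r=2$ the number of zero modes is limited by the number of cuts, however many traces occur. Near an end point $e$, write the density of $\mu_0$ as $A_e|x-e|^{1/2}$ to leading order. Let $d_e(f)$ be the outward velocity of $e$ under $v_0\to v_0+sf$.

**Theorem 4.** *If $r=2$, every nonzero zero mode $f$ moves at least one end point, and*

$$\sum_eA_e^2\,d_e(f)^3=0.\tag{15}$$

*Consequently $\dim\ker\Omega\le q$.*

*Proof.* Suppose that no end point moves. By Appendix A, $\nu_f$ then has a bounded density with respect to $\mu_0$. So $\mu_0+s\nu_f$ is a probability measure for small $s$. As $\mathcal E$ is quadratic and $\zeta_{v_0}$ vanishes on the support,

$$\mathcal E(\mu_0+s\nu_f)-\mathcal E(\mu_0)=\tfrac12s^2\,\nu_f(\Omega f)=0 .$$

By uniqueness of the minimizer, $\nu_f=0$, and then $f=\Omega f=0$.

Next put $F(s)=F[v_0+sf]$ and $m_s=\mu_{v_0+sf}-\mu_0$. Using $F'(s)=\mu_{v_0+sf}(f)$, we have exactly

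$$\mathcal E(\mu_{v_0+sf})-\mathcal E(\mu_0)=F(s)-F(0)-sF'(s)+\tfrac12\mathcal W''[m_s,m_s].$$

The first three terms give $-\frac12s^2F''(0)-\frac13s^3F'''(0)+O(s^4)$. Since $\mathcal W''[\nu_f]=-f$, the last term is $\frac12s^2F''(0)+\frac12s^3F'''(0)+O(s^4)$. Hence

$$\mathcal E(\mu_{v_0+sf})-\mathcal E(\mu_0)=\tfrac16s^3F'''(0)+O(s^4).\tag{16}$$

Minimality forces $F'''(0)=0$, which is (15) by formula (A.1).

Thus $f\mapsto(A_e^{2/3}d_e(f))_e$ embeds $\ker\Omega$ as a subspace $U\subset\mathbb R^{2q}$ on which $\sum_ex_e^3=0$. By polarization, $\sum_ex_ey_ez_e=0$ for all $x,y,z\in U$. Choose $x\in U$ whose support $E$ is maximal, so that $U\subset\mathbb R^E$. The form $(y,z)\mapsto\sum_ex_ey_ez_e$ is nondegenerate on $\mathbb R^E$ and vanishes on $U$. Therefore $\dim U\le|E|/2\le q$. ∎

### The correlator with one zero mode

Suppose that $\dim\ker\Omega=1$. By Theorem 4, this covers every degenerate double trace model with one cut.

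The analytic function $\Phi_*$ now depends on one variable and has an isolated degenerate minimum. We can therefore choose analytic coordinates in which

$$\Phi=|y|^2+z^{2k},\qquad k\ge2.$$

Let $\chi=\partial_z\mu_t|_0$. By Proposition 2(a), it is a nonzero multiple of $\nu_f$, where $f$ spans $\ker\Omega$. Expand the entropy along $y=0$:

$$s(z)=(1-\lambda)\big(S(0,z)-S(0,0)\big)=hz^\ell+\cdots,\qquad h\ne0.$$

We put $\ell=\infty$ if $s\equiv0$, as happens for $\lambda=1$. For $\ell<k$ define

$$z_N=\left(\frac{\ell|h|}{2k\lambda N}\right)^{1/(2k-\ell)}.$$

**Theorem 5.** *If $\dim\ker\Omega=1$, there is $\sigma_N\to\infty$ such that, for $f,g\in\mathcal B$,*

$$\operatorname{Cov}(\operatorname{tr}f,\operatorname{tr}g)=\sigma_N^2\big(\chi(f)\chi(g)+o(1)\big).\tag{17}$$

*If $q=1$, the variables $(\operatorname{tr}f-\mathbb E\operatorname{tr}f)/\sigma_N$ converge jointly in law to $\chi(f)(u-\mathbb Eu)/\sqrt{\operatorname{Var}u}$, where $u$ and $\sigma_N$ are as follows.*

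| Case | Law of $u$ | $\sigma_N^2\sim$ |
|---|---|---|
| (a) $\ell\ge k$ | density $\propto\exp(-\lambda u^{2k}+\mathbf 1_{\ell=k}\,hu^k)$ | $N^{2-2/k}\operatorname{Var}u$ |
| (b) $\ell<k$, $\ell$ even, $h<0$ | density $\propto\exp(hu^\ell)$ | $N^{2-2/\ell}\operatorname{Var}u$ |
| (c) $\ell<k$, $\ell$ even, $h>0$, and $s(z)-s(-z)=O(z^{2k-\ell+1})$ | $\pm1$ with equal probabilities | $N^2z_N^2$ |
| (d) all other cases | Gaussian | $\dfrac{z_N^{2-2k}}{2k(2k-\ell)\lambda}$ |

*If $q>1$, the last column holds with $\asymp$ in place of $\sim$.*

*Proof.* Rescale $y$ by $1/N$ in (11) and integrate over it. This shows that $\mathbb E|y|^2=O(N^{-2})$, and that $z$ has density proportional to

$$\tilde b_N(z)\exp\big(-\lambda N^2z^{2k}+Ns(z)\big).\tag{18}$$

By dominated convergence, $\tilde b_N$ has the properties stated for $b_N$ in Proposition 2(b).

Set $\sigma_N^2=N^2\operatorname{Var}z$. By Proposition 2(c), $\operatorname{tr}f-N\mu_{(0,z)}(f)$ is bounded in $L^2$. The function $\mu_{(0,z)}(f)-\chi(f)z$ has an arbitrarily small Lipschitz constant near $0$. Hence, once we know that $\sigma_N\to\infty$,

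$$\big\|\operatorname{tr}f-\mathbb E\operatorname{tr}f-\chi(f)N(z-\mathbb Ez)\big\|_{L^2}=o(\sigma_N).$$

This gives (17). It remains to analyse (18) without the factor $\tilde b_N$.

In case (a) put $z=N^{-1/k}u$, and use $N|s(z)|\le C|u|^k$. In case (b) put $z=N^{-1/\ell}u$, and use $Ns(z)\le-cu^\ell$. Dominated convergence gives the limit laws and their moments.

In the remaining cases put $z=z_Nu$ and $\Lambda=\lambda N^2z_N^{2k}$. Since $\ell<k$, $\Lambda$ grows like a positive power of $N$. The exponent in (18) becomes

$$-\Lambda\Big(u^{2k}-\frac{2k}{\ell}\operatorname{sgn}(h)\,u^\ell+O(z_N|u|^{\ell+1})\Big),$$

and the error tends to zero in $C^2$ on compact sets.

If $\ell$ is odd, the limiting bracket has a unique global minimum at $u=\operatorname{sgn}h$, with second derivative $2k(2k-\ell)$. Laplace's method around the exact minimum gives a Gaussian limit, with $\operatorname{Var}z\sim z_N^2/(2k(2k-\ell)\Lambda)$. This is (d).

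If $\ell$ is even and $h>0$, there are two such minima, near $u=\pm1$. Let $j$ be the order of vanishing of $s(z)-s(-z)$. The depths of the two wells differ by an amount of order $Nz_N^j\asymp z_N^{\,j-(2k-\ell)}$. Since $j$ is odd or infinite, it cannot equal $2k-\ell$.

For $j>2k-\ell$ the wells have asymptotically equal weights, which is (c). For $j<2k-\ell$ the weight of one well is smaller than every power of $N$, and we obtain (d) again. ∎

## 4. Discussion

When $\Omega$ has a kernel, formula (3) fails by a power of $N$. With one zero mode, the smoothed correlator $N^2\langle\rho(x)\rho(y)\rangle_c$ is, to leading order, the single product $\sigma_N^2\chi(x)\chi(y)$. The universal kernel (1) contributes only at lower order.

The simplest degenerate point has one cut, $k=2$, and $S_z=\partial_zS(0,0)\ne0$. Theorem 5 then gives

$$\sigma_N^2\sim\frac{\Gamma(3/4)}{\Gamma(1/4)}\,N\quad(\lambda=1),\qquad \sigma_N^2\sim\frac1{12\lambda}\left(\frac{4\lambda N}{|(1-\lambda)S_z|}\right)^{2/3}\quad(\lambda\ne1).\tag{19}$$

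The limit law has a density of the form $e^{-u^4}$ in the first case, and is Gaussian in the second. The term of order $N$ in the free energy is harmless at a nondegenerate saddle point. Here it displaces the zero mode by an amount of order $N^{-1/3}$, to a place where the quartic energy has nonzero curvature.

We may use the same $\phi$ for $\lambda=1/2,1,2$, so that $\chi$ and $S_z$ are common to the three classes. At fixed mean density, (3) says that passing from orthogonal to unitary symmetry halves the variance. At the point (19), it *multiplies* the variance by a factor of order $N^{1/3}$. The ratio of the orthogonal to the symplectic variance is $2^{4/3}$ instead of $4$.

Our results assume a unique minimizer with square root edges. They do not cover hard edges, which occur for transmission eigenvalues, or points where the density itself becomes singular. With several cuts we obtain the order of the variance but not its prefactor.

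## Appendix A

We first prove analytic dependence on the potential. The argument is standard; see [16] for the stability of regular potentials.

Put $\Pi(z)=\prod_e(z-e)^{1/2}\sim z^q$. For $z$ inside a contour in $D$ surrounding all cuts, let

$$Q(z)=\frac1{2\pi i}\oint\frac{v'(\xi)\,d\xi}{(\xi-z)\Pi(\xi)},\qquad R=\tfrac12(v'-Q\Pi).$$

The function $R$ extends to the complement of the cuts and is $O(z^{q-1})$ at infinity. For regular $v$ it is the Cauchy transform of $\mu_v$. Then $\rho_v=|Q\Pi|/2\pi$ on the support, and $\zeta_v'=Q\Pi$ off it.

The $2q$ end points satisfy $2q$ analytic equations. Of these, $q+1$ say that $R=1/z+O(z^{-2})$. The other $q-1$ say that $\int Q\Pi\,dx=0$ over each gap. Direct differentiation gives

$$\partial_eR=\frac{Q(e)\,\Pi(z)}{4(z-e)},$$

and $Q(e)\ne0$ by regularity. A nonzero displacement of the end points therefore changes $R$ by $P/\Pi$, with $P$ a nonzero polynomial. If it preserved the equations to first order, $P$ would have degree at most $q-2$ and a zero in each of the $q-1$ gaps. This is impossible, so the implicit function theorem applies.

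The inequalities in the definition of regularity persist near the support because $Q\ne0$ there, and elsewhere by continuity. So $\mu_v$ and $F[v]$ are analytic. Parametrizing each cut by a cosine shows that $S[v]$ is analytic too. If the end points do not move to first order, then $\dot\rho/\rho=\dot Q/Q$ is bounded on the support.

We next prove

$$\frac{d^3}{ds^3}F[v_0+sf]\Big|_{s=0}=-\frac{\pi^2}2\sum_eA_e^2\,d_e(f)^3.\tag{A.1}$$

This is a form of the known planar three point function [2, 17]. In this paragraph a subscript $s$ refers to $v_0+sf$. For any probability measure $\mu$,

$$\mu(v)+I(\mu)-F[v]=\mu(\zeta_v)+I(\mu-\mu_v).$$

Apply this to $(v_0,\mu_s)$ and to $(v_s,\mu_0)$, and subtract:

$$2(F(s)-F(0))-s(F'(s)+F'(0))=\mu_s(\zeta_0)-\mu_0(\zeta_s).$$

The left side is $-s^3F'''(0)/6+O(s^4)$. At distance $x$ outside $e$ we have $\zeta_0\sim\frac{4\pi}3A_ex^{3/2}$. An end point moving outward by $d>0$ therefore contributes to the right side, at leading order,

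$$\frac{4\pi}3A_e^2\int_0^dx^{3/2}(d-x)^{1/2}dx=\frac{\pi^2}{12}A_e^2d^3 .$$

An end point moving inward contributes the same expression, with $d<0$, through the second term. This proves (A.1).

## Appendix B

Let $H(\varepsilon,t)\ge0$ and $p(t)\ge0$ be globally subanalytic. Suppose that $p$ is bounded and that $t$ ranges over a compact subanalytic set. We show that, as $\varepsilon\to0$, the integral $\int pe^{-H}dt$ is either smaller than every power of $\varepsilon$, or asymptotic to $c\,\varepsilon^a|\log\varepsilon|^b$ with $c>0$, $a\in\mathbb Q$ and $b$ a nonnegative integer.

Write the integral as

$$\int_0^\infty e^{-u}J(u,\varepsilon)\,du,\qquad J(u,\varepsilon)=\int_{H\le u}p\,dt .$$

The function $J$ is bounded and nondecreasing in $u$. We use two published facts.

1. $J$ is a finite sum of products of globally subanalytic functions and logarithms of positive such functions ([18]; [19], Theorem 1.3).
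2. By the Lion–Rolin preparation theorem ([19], section 2), on a region $u>u_0$, $0<\varepsilon<d(u)$, each of these finitely many functions has the form
$$a_0(u)\,\varepsilon^\alpha\,U\big(a_1(u),\dots,a_m(u),a_{m+1}(u)\varepsilon^{1/n}\big).$$
Here $\alpha\in\mathbb Q$, the functions $d$ and $a_i$ are subanalytic, and the arguments of $U$ are bounded. The function $U$ is analytic and nonzero on the closure of their range.

Subanalytic functions of one variable have convergent Puiseux expansions at infinity. Hence, after increasing $u_0$ and $n$, there is $C$ such that on the region $u\ge u_0$, $\varepsilon\le u^{-C}$,

$$J=\sum_{j=0}^{j_0}\sum_{i\ge i_0}c_{ij}(u)\,\varepsilon^{i/n}|\log\varepsilon|^j,\qquad |c_{ij}(u)|\le u^{C'}(u^C/2)^{i/n},$$

with analytic coefficients $c_{ij}$. The range $u>\varepsilon^{-1/C}$ contributes less than every power of $\varepsilon$. If all $c_{ij}$ vanish, monotonicity in $u$ gives the first alternative.

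Otherwise choose the least $i$, and then the largest $j$, with $c_{ij}\not\equiv0$. Put $E=\varepsilon^{i/n}|\log\varepsilon|^j$. On the region, $J/E\le u^{C''}$ for small $\varepsilon$, and $J/E\to c_{ij}(u)\ge0$.

For fixed $u<u_0$, the ratio $J/E$ is bounded by its value at $u_0$. It also has a limit, because by fact 1 the function $J(u,\cdot)$ has an expansion in powers and logarithms. Dominated convergence now shows that the integral divided by $E$ has a positive limit.

## Appendix C

**A double trace model attaining both bounds.** Take $A=[-3,3]$, let $T_j$ be the standard Chebyshev polynomials, and put

$$f=x+\kappa\big(3T_4(x/2)-2T_6(x/2)\big),$$

$$\mathcal W(\mu)=\tfrac12\mu(x^2)-\frac{\mu(f)^2}{2(1+15\kappa^2)}+\big(\mu(x^2)-1\big)^2 .$$

This has the form (2). We show that for small $\kappa\neq0$ it satisfies the Assumption, and has one zero mode with $k=2$ and $S_z\ne0$.

Let $\mu_0$ be the semicircle law on $[-2,2]$. Since $\mu_0(f)=0$ and $\mu_0(x^2)=1$, it is a critical point with $v_0=x^2/2$ for every $\kappa$. By (1), $G(f,f)=1+15\kappa^2$ and $G(f,x^2)=0$. So $f$ is a zero mode, up to an additive constant.

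For $g=\sum_jg_jT_j(x/2)$, the density of $\nu_g$ is

$$\frac{\sum_jjg_jT_j(x/2)}{2\pi\sqrt{4-x^2}} .$$

The end point velocities are proportional to the values of the numerator at $\pm2$. Since $4\cdot3-6\cdot2=0$, the mode $f$ moves the end points exactly as $x$ does, by a translation. By (A.1), $F'''(0)=0$ in the direction $f$.

First let $\kappa=0$. Among measures of variance $u$, the semicircle uniquely minimizes $I$, up to translation. So a measure of mean $m$ and variance $u$ satisfies

$$\mathcal E(\mu)-\mathcal E(\mu_0)\ge\tfrac12(u-1-\log u)+(u-1+m^2)^2 .$$

Thus $\mu_0$ is the unique minimizer. The right side is at least $cm^4$ near $(m,u)=(0,1)$, and $\chi(x)\ne0$. Hence $k=2$.

The construction (9)–(10) does not use global minimality, and it depends analytically on $\kappa$. For small $\kappa$, the point $t=0$ is critical. The Hessian there has one zero eigenvalue, and the others are positive by continuity.

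Let $n$ be the kernel vector corresponding to $f$. Then $\nabla\Phi(sn)=O(s^2)$, so the last term of (10) is $O(s^4)$. Also $v_{sn}=v_0+sf+O(s^2)$, up to constants. The function $v\mapsto\mathcal E(\mu_v)$ is stationary at $v_0$, and its Hessian $(g,g')\mapsto\nu_g(\Omega g')$ annihilates $f$. Therefore (16), whose derivation did not use minimality, gives $\Phi(sn)=O(s^4)$.

In the splitting lemma with parameter $\kappa$, the function $\Phi_*$ thus has no cubic term. Its quartic coefficient is positive by continuity. So $\Phi>0$ on a fixed punctured neighbourhood of $0$, for all small $\kappa$.

As $\kappa\to0$, every global minimizer $\mu$ of $\mathcal E$ tends to $\mu_0$. By local uniqueness in (9), $\mu=\mu_t$ with $t=\mu(\phi)$, and then $\Phi(t)\le0$. Hence $t=0$. The Assumption therefore holds for small $\kappa$, with $k=2$.

Finally, $\log\sqrt{4-x^2}=-\sum_{j\ge1}T_{2j}(x/2)/j$, so

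$$S'[v_0]f=\nu_f(\log\rho_{v_0})=-\tfrac12(3-2)\kappa=-\kappa/2 .$$

Thus $S_z\ne0$ and (19) applies. All variances are $O(N)$ for $\lambda=1$, and $O(N^{2/3})$ for $\lambda\ne1$. This proves the sharpness asserted in Theorem 3.

**An exact check.** On the whole real line, take $\mathcal W=U(m)$, where $m=\mu(x^2)$ and

$$U(m)=\frac12\sum_{j=1}^{2k-1}\frac{(-1)^{j-1}}{j}(m-1)^j .$$

In polar coordinates on $\mathbb R^N$, the variable $m=\operatorname{tr}M^2/N$ has, at finite $N$, a density proportional to

$$\frac1m\exp\Big(-\frac{\lambda N^2}2\int_0^{m-1}\frac{s^{2k-1}}{1+s}\,ds+\frac{(1-\lambda)N}2\log m\Big).$$

This has exactly the form (18). For $k=2$, Laplace's method gives

$$\operatorname{Var}\operatorname{tr}M^2\sim\sqrt8\,\frac{\Gamma(3/4)}{\Gamma(1/4)}N\quad(\lambda=1),\qquad \operatorname{Var}\operatorname{tr}M^2\sim\frac2{3\lambda}\Big(\frac{\lambda N}{|1-\lambda|}\Big)^{2/3}\quad(\lambda\ne1).$$

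These agree with (17) and (19), with $\chi(x^2)=8^{1/4}$ and $S_z=8^{1/4}/2$.

## References

1. S. Iso and A. Kavalov, *Breakdown of universality in random matrix models*, preprint IASSNS-HEP-97/21 (1997).
2. J. Ambjørn, J. Jurkiewicz and Yu. Makeenko, Phys. Lett. B 251 (1990) 517.
3. E. Brézin and A. Zee, Nucl. Phys. B 402 (1993) 613.
4. K. Johansson, Duke Math. J. 91 (1998) 151.
5. M. Shcherbina, *Fluctuations of linear eigenvalue statistics of β matrix models in the multi-cut regime*, J. Stat. Phys. 151 (2013); arXiv:1205.7062.
6. G. Borot and A. Guionnet, *Asymptotic expansion of β matrix models in the multi-cut regime*, Forum Math. Sigma 12 (2024); arXiv:1303.1045.
7. C. W. J. Beenakker, Rev. Mod. Phys. 69 (1997) 731.
8. G. Borot, A. Guionnet and K. K. Kozlowski, *Large-N asymptotic expansion for mean field models with Coulomb gas interaction*, Int. Math. Res. Not. (2015); arXiv:1312.6664.
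9. F. Götze and M. Venker, Ann. Probab. 42 (2014) 2207.
10. T. Kriecherbauer and M. Venker, *Edge statistics for a class of repulsive particle systems*, arXiv:1501.07501.
11. S. R. Das, A. Dhar, A. M. Sengupta and S. R. Wadia, Mod. Phys. Lett. A 5 (1990) 1041.
12. I. R. Klebanov and A. Hashimoto, Nucl. Phys. B 434 (1995) 264.
13. R. S. Ellis and C. M. Newman, Z. Wahrsch. Verw. Gebiete 44 (1978) 117.
14. E. Bolthausen, Probab. Theory Relat. Fields 76 (1987) 167.
15. J. Milnor, *Singular Points of Complex Hypersurfaces*, Princeton (1968), §3; for the semianalytic setting, S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS (1965).
16. A. B. J. Kuijlaars and K. T-R McLaughlin, Comm. Pure Appl. Math. 53 (2000) 736.
17. B. Eynard and N. Orantin, Commun. Number Theory Phys. 1 (2007) 347.
18. G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. 44 (2000) 884.
19. R. Cluckers and D. J. Miller, *Stability under integration of sums of products of real globally subanalytic functions and their logarithms*, Duke Math. J. 156 (2011); arXiv:0911.4373.
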